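# Transcendental attractors from the generalized Borcea–Voisin construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The attractor conjecture predicts that the attractor points in the moduli space of a Calabi–Yau manifold are defined over $\overline{\mathbb Q}$. Lam and Tripathy disproved it in odd dimensions other than 1, 3, 5 and 9, assuming the Zilber–Pink conjecture. We disprove it unconditionally, by isolated attractors, in every dimension $d\ge4$. For each $d\ge5$ we construct a simply connected Calabi–Yau $d$-fold whose moduli space is a modular curve, in which attractor points are dense and none is defined over $\overline{\mathbb Q}$. This also disproves Lam and Tripathy's conjecture that algebraic attractors are Zariski dense exactly when the moduli space is a Shimura variety.

## 1. Introduction

A *Calabi–Yau $d$-fold* is here a simply connected smooth complex projective variety $X$ with $K_X$ trivial and $h^{p,0}(X)=0$ for $0<p<d$. Let $\Omega$ be a holomorphic volume form. Following [LT, §2], we call $X$ an *attractor* for $\gamma\in H_d(X,\mathbb Q)$ if

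$$\int_\gamma\eta=0\quad\text{for all }\eta\in H^{d-1,1}(X),\qquad\text{and}\qquad\int_\gamma\Omega\neq0 .$$

After scaling, $\gamma$ is integral. The attractors for $\gamma$ are the critical points, with nonzero critical value, of the function

$$m_\gamma=\Big|\int_\gamma\Omega\Big|^2\Big/\Big|\int_X\Omega\wedge\overline\Omega\Big|$$

on the deformation space of $X$. We call an attractor *strict* if it is a nondegenerate local minimum of $m_\gamma$. A strict attractor is isolated among the attractors for $\gamma$.

**Attractor conjecture.** *Every attractor is defined over $\overline{\mathbb Q}$.*

Moore made this conjecture for $d=3$ [M, Conj. 8.2.2]. It is stated in all dimensions in [LT, §2], following Brunner and Roggenkamp [BR].

### Previous results

Moore verified the conjecture for abelian threefolds, for products of a K3 surface with an elliptic curve, and for certain quotients of such products. Lam [L] proved that attractors are CM points for Gross's weight three variations of Hodge structure on Shimura varieties.

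The strongest negative result known to me is due to Lam and Tripathy [LT]. *Assuming the Zilber–Pink conjecture*, they show that the attractor conjecture fails in every odd dimension except 1, 3, 5 and 9. More precisely, the algebraic attractors are not Zariski dense in their moduli spaces, which are not Shimura varieties. They propose the following replacement [LT, §1.1]; see also [L, §1].

**Shimura dichotomy conjecture.** *The attractors defined over $\overline{\mathbb Q}$ are Zariski dense in a Calabi–Yau moduli space if and only if that space is a Shimura variety.*

### New results

Let $\mathbb H$ be the upper half-plane and $\lambda:\mathbb H\to\mathbb C\setminus\{0,1\}$ the modular lambda function. Put $K=\mathbb Q(e^{2\pi i/5})\subset\mathbb C$.

**Theorem A.** *For every $d\ge5$ there is a smooth projective family $X_\lambda$, $\lambda\in\mathbb C\setminus\{0,1\}$, of Calabi–Yau $d$-folds with $h^{d-1,1}=1$ and the following properties.*

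1. *The family is everywhere locally universal. It maps onto a connected component $M$ of the moduli space of polarized Calabi–Yau manifolds, and $M=\Gamma\backslash\mathbb H$ for a congruence group $\Gamma\subset \mathrm{PGL}_2^+(\mathbb Q)$.*
2. *$X_{\lambda(\tau)}$ is an attractor if and only if $\tau\in K$. These attractors are strict, and they are dense in $M$.*
3. *No attractor in $M$ is defined over $\overline{\mathbb Q}$.*

**Theorem B.** *There is a locally universal four-parameter family of Calabi–Yau fourfolds in which the strict attractors not defined over $\overline{\mathbb Q}$ are dense in the analytic topology.*

Thus the attractor conjecture is false for all $d\ge4$, even for strict attractors. The "if" direction of the dichotomy conjecture is false for all $d\geq5$. I do not settle Moore's original case $d=3$, or the "only if" direction.

An explicit counterexample in dimension five is a crepant resolution of the normalization of the cover

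$$y^{10}=\big(st(s-t)(s-\lambda t)\big)^5\cdot a_0^5a_1^2a_2^2(a_0+a_1+a_2)\cdot b_0^5b_1^2b_2^2(b_0+b_1+b_2)$$

of $\mathbb P^1\times\mathbb P^2\times\mathbb P^2$, with $\lambda=\lambda(e^{2\pi i/5})$.

### The idea

We use Dillies's generalization [Di] of the Borcea–Voisin construction. One multiplies Calabi–Yau varieties carrying automorphisms of higher order, and divides by the kernel of the character on the volume form.

Take two K3 surfaces with non-symplectic automorphisms of order 5 and transcendental lattices of rank 4. The eigenspace computation in [Di, §6.1] gives a Hodge structure of dimension one over $K$, with Hodge numbers $(1,0,2,0,1)$. No Galois conjugate of the volume form has type $(3,1)$, so the conjugates impose no attractor equations. After tensoring with $H^1$ of an elliptic curve, only one equation remains, and it says $\tau\in K$. Since $K$ has no imaginary quadratic subfield, Schneider's theorem makes $j(\tau)$ transcendental.

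The work lies in realizing this on a smooth variety with no additional moduli. The order 5 orbifolds of [Di] have no crepant resolution [Di, §8]. We use instead singular building blocks with automorphisms of order 10. They are chosen so that a toric crepant resolution exists and adds nothing to $H^{d-1,1}$.

## 2. Quoted results

**(Q1) Schneider's theorem** [Sc]. If $\tau\in\mathbb H$ and $j(\tau)$ are both algebraic, then $\tau$ is quadratic. The same holds for $\lambda(\tau)$, since $j\in\mathbb Q(\lambda)$.

**(Q2) Fermat varieties** [Sh]. For $n\ge0$ let $F^n=\{z_0^{10}+\dots+z_{n+1}^{10}=0\}\subset\mathbb P^{n+1}$. The group $\mu_{10}^{n+2}/\mu_{10}$ acts on it with quotient $\mathbb P^n$. Its characters are the $\alpha\in(\mathbb Z/10)^{n+2}$ with $\sum\alpha_i=0$. A nontrivial $\alpha$ occurs in $H^*(F^n,\mathbb C)$ if and only if every $\alpha_i\ne0$. Its eigenspace is then a line of Hodge type $(n-q,q)$, where $q+1$ is the sum of the fractional parts of the $\alpha_i/10$.

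**(Q3) Triangulations** [HPPS, §§1.1, 2.1]. Every regular lattice subdivision of a lattice polytope has a regular refinement that is a triangulation using all lattice points. In dimension at most two, such a triangulation is unimodular.

**(Q4) Gysin images** [De, Cor. 8.2.8]. Let $X$ be smooth and projective, and let $\bigcup\Phi$ be a union of smooth divisors. The kernel of $H^d(X,\mathbb Q)\to H^d(X\setminus\bigcup\Phi,\mathbb Q)$ is the image of the Gysin map $\bigoplus H^{d-2}(\Phi,\mathbb Q)(-1)\to H^d(X,\mathbb Q)$.

**(Q5) Fundamental groups.** Suppose a group acts properly discontinuously on a simply connected manifold and is generated by elements having fixed points. Then the quotient is simply connected [A]. Resolving quotient singularities does not change the fundamental group [K, Thm. 7.8].

**(Q6) Moduli** [T, V]. The deformation space of a Calabi–Yau $d$-fold, $d\ge3$, is smooth of dimension $h^{d-1,1}$. Polarized Calabi–Yau $d$-folds have a separated moduli space, which is an orbifold with these deformation spaces as charts. It carries the Weil–Petersson metric, with Kähler potential $-\log|\int\Omega\wedge\overline\Omega|$.

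## 3. The orbifolds

We treat the two theorems together, with $N=10$ in Case A and $N=2$ in Case B. A *block* consists of a Galois cover of a projective space, linear forms $\ell_i$ on that space with weights $w_i$, and a character of the Galois group.

* **Elliptic block.** This is the double cover $E_\lambda:\ u^2=st(s-t)(s-\lambda t)$ of $\mathbb P^1$. The $\ell_i$ are the four linear factors, each of weight $N/2$. The character is the sign character.
* **Fermat block**, of dimension $n=2$ or $3$. This is the cover $F^n\to\mathbb P^n=\{\sum\ell_i=0\}$ given by $\ell_i=z_i^{10}$. The weights are
$$w=(5,2,2,1)\ \text{ if } n=2,\qquad w=(5,2,1,1,1)\ \text{ if } n=3 .$$
The character is $g\mapsto\prod g_i^{w_i}$. It is well defined because $\sum w_i=10$.

**Case A** ($d\ge5$). Take $e=1$ elliptic block and $r\ge2$ Fermat blocks, of dimensions $n_1,\dots,n_r$ with $n_1=2$ and $\sum n_k=d-1$. This is possible because $d-3\ge2$ is a sum of 2s and 3s.

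**Case B** ($d=4$). Take $e=4$ elliptic blocks and $r=0$ Fermat blocks. This gives the classical fourfold of Borcea and Cynk–Hulek [CH].

Let $W\to P$ be the product of the covers and $G^+$ its Galois group. Let $\chi:G^+\to\mu_N$ be the product of the characters, which is surjective. Our generalized Borcea–Voisin orbifold is

$$Y=W/G,\qquad G=\ker\chi .$$

It depends on a parameter $\lambda\in S=(\mathbb C\setminus\{0,1\})^e$.

Let $I$ index all the linear forms. The divisors $D_i=\{\ell_i=0\}$ form a simple normal crossing divisor $D\subset P$. The bundle $L=K_P+D$ has degree 2 on each factor $\mathbb P^1$ and degree 1 on each other factor.

Let $y$ be the product of the $u$'s and of all the $z_i^{w_i}$. It is a section of the pullback of $L$, it transforms by $\chi$, and

$$y^N=\prod_{i\in I}\ell_i^{w_i}.\tag{1}$$

Hence $Y$ is the normalization of the cyclic cover (1) of $P$.

Put $\zeta=e^{2\pi i/N}$. For $i\in I$, let $t_i\in G^+$ be $u\mapsto-u$ or $z_i\mapsto\zeta z_i$, according to the block containing $i$. Then $\chi(t_i)=\zeta^{w_i}$, and $t_i$ fixes the preimage of $D_i$ pointwise.

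**Lemma 1.** *We have $H^*(Y,\mathbb Q)=H^*(P,\mathbb Q)\oplus V$, where $V\subset H^d$ is as follows.*

*In Case B, $V=\bigotimes_{k=1}^4H^1(E_{\lambda_k},\mathbb Q)$.*

*In Case A, $V=H^1(E_\lambda,\mathbb Q)\otimes T$, for a fixed rational Hodge structure $T$ of weight $d-1$ and dimension 4 with $T^{d-2,1}=0$. The space $T^{d-1,0}$ is a line, spanned by a class $\omega$ with*

$$\{\varphi(\omega):\varphi\in\operatorname{Hom}_{\mathbb Q}(T,\mathbb Q)\}=K.\tag{2}$$

*Proof.* The space $H^*(Y,\mathbb C)=H^*(W,\mathbb C)^G$ is the sum of the $\chi^j$-eigenspaces, for $j\in\mathbb Z/N$. Each is the tensor product of the corresponding eigenspaces of the blocks. The term $j=0$ is $H^*(P)$. Case B follows.

In Case A, suppose $j\neq0$ is not a unit. Then $j\cdot(5,2,2,1)$ is nonzero but has a zero entry, so the eigenspace vanishes by (Q2).

If $j$ is a unit, the elliptic block contributes $H^1(E_\lambda)$. Each Fermat block contributes a line of type $(n-q,q)$, with $q$ as follows.

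| $j$ | 1 | 3 | 7 | 9 |
|---|---|---|---|---|
| $n=2$ | 0 | 1 | 1 | 2 |
| $n=3$ | 0 | 1 | 2 | 3 |

Let $T_j$ be the tensor product of these $r$ lines. The sum of the four $T_j$ is Galois stable, so it is the complexification of a rational Hodge structure $T$. The line $T_1$ has type $(d-1,0)$. The other three have type $(d-1-q,q)$ with $q\ge r\ge2$.

Let $t_*=t_{i_*}$, where $i_*$ is the index of weight 1 in the first Fermat block. It acts on $T_j$ by $\zeta^j$, so its characteristic polynomial on $T$ is irreducible. Choose a rational functional $\varphi$ that is nonzero on $T_1$, and choose $\omega\in T_1$ with $\varphi(\omega)=1$. The functionals $\varphi\circ t_*^m$, for $0\le m\le3$, form a basis of the dual of $T$. Their values on $\omega$ are the $\zeta^m$, which span $\mathbb Q(\zeta)=K$. ∎

## 4. A crepant resolution

The next lemma uses the "chimney" argument of Dais, Haase and Ziegler [DHZ]; see also [HPPS].

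**Lemma 2.** *Let $w=(w_i)_{i\in I}$ be positive divisors of $N$ taking at most three distinct values. Then*
$$\Delta(w)=\{a\in\mathbb R_{\ge0}^I: w\cdot a=N\}$$
*has a regular unimodular triangulation with respect to the affine lattice $\{a\in\mathbb Z^I:w\cdot a=N\}$.*

*Proof.* This is a lattice simplex. If $|I|\le3$, apply (Q3).

Otherwise two indices $i\ne i'$ have equal weights. Let $w'$ be $w$ with $i'$ deleted. Adding the coordinates $a_i$ and $a_{i'}$ gives a projection $\Delta(w)\to\Delta(w')$. It identifies $\Delta(w)$, compatibly with lattices, with
$$\{(b,c)\in\Delta(w')\times\mathbb R:\ 0\le c\le b_i\}.$$

By induction $\Delta(w')$ has a regular unimodular triangulation. Its preimage is a regular lattice subdivision of $\Delta(w)$, which we refine as in (Q3).

A maximal simplex $\Sigma$ of the refinement lies over a maximal unimodular simplex $\Sigma'$. The only lattice points of $\Sigma'$ are its vertices, and $\Sigma$ has full dimension. So the vertices of $\Sigma$ map onto those of $\Sigma'$, and exactly two have the same image. These two differ by $(0,\pm1)$, because every lattice point is used. Hence $\Sigma$ is unimodular. ∎

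For $J\subset I$, let $W_J\subset W$ be the reduced preimage of $D_J=\bigcap_{i\in J}D_i$. When nonempty, it is a product of Fermat varieties, elliptic curves and points. In particular it is smooth.

**Proposition 3.** *There is a smooth projective family over $S$, defined over $\mathbb Q$, of resolutions $\rho:X\to Y$ with the following properties.*

1. *$K_X$ is trivial.*
2. *The reduced preimage $D_X$ of $D$ has simple normal crossings, and $\rho$ is an isomorphism outside it.*
3. *Each component of $D_X$ is birational to the product of a projective space with a component of $W_J/G$, for some $J\ne\emptyset$.*

*Proof.* **The toric model.** Let $R$ be the affine toric variety of the positive orthant in the lattice
$$\Lambda=\{a\in\mathbb Z^I:N\mid w\cdot a\}.$$
Some $w_i$ equals 1, so $R\to\mathbb A^I$ has degree $N$. The variety $R$ is the normalization of $\{y^N=\prod x_i^{w_i}\}$, where $y$ is the character $w/N$. Let $\Theta$ be its torus.

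The cones over the triangulation of Lemma 2 give a projective toric morphism $\widetilde R\to R$. The vertices of each maximal simplex form a basis of $\Lambda$, so $\widetilde R$ is smooth. Each vertex $a$ satisfies $w\cdot a/N=1$, so $y$ vanishes to order one on every toric divisor.

**Globalization.** Let $\widehat P$ be the product of the punctured affine cones over the factors of $P$. It is a Zariski locally trivial principal bundle over $P$ with group $H=(\mathbb C^*)^{e+r}$. The linear forms give a map $\ell:\widehat P\to\mathbb A^I$.

The group $H$ maps to $\Theta$: it scales each $x_i$ as it scales $\ell_i$, and it scales $y$ according to the multidegree of $L$. Thus $H$ acts on
$$\widehat X=\widehat P\times_{\mathbb A^I}\widetilde R,\qquad\widehat Y=\widehat P\times_{\mathbb A^I}R .$$

The map
$$\widehat P\times\Theta\to\mathbb A^I,\qquad(p,\vartheta)\mapsto\vartheta\cdot\ell(p)$$
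is smooth. Indeed, the $d\ell_i$ with $\ell_i(p)=0$ are independent, and the torus moves the other coordinates. The base change of $\widetilde R\to R$ along this map is isomorphic to $\widehat X\times\Theta\to\widehat Y\times\Theta$.

It follows that $\widehat X$ is smooth, that $\widehat Y$ is normal, and that the locus $y\neq0$ is dense in both. So $\widehat Y/H=Y$, and $X=\widehat X/H$ is a resolution satisfying (2), with $\operatorname{div}(y)=D_X$. A relatively ample toric divisor descends to $X$, so $X$ is projective.

The construction is defined over $\mathbb Q$ and works unchanged over the base $S$.

**The canonical bundle.** The form $\bigwedge dx_i/x_i$ pulls back to a generator of the logarithmic canonical bundle of $\widetilde R$. The resulting ramification formula is preserved by smooth base change. For $\pi:X\to P$ it reads
$$K_X+D_X\sim\pi^*(K_P+D)=\pi^*L\sim\operatorname{div}(y)=D_X .$$
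This proves (1).

**The boundary.** A component of $D_X$ lies over the toric divisor of a lattice point $a\in\Delta(w)$. Let $J$ be the support of $a$. The open orbit of this divisor maps onto the orbit of $R$ on which exactly the $x_i$ with $i\in J$ vanish. This map is induced by the surjection $\Lambda/\mathbb Za\to\Lambda/(\Lambda\cap\mathbb R^J)$. It is therefore a trivial bundle with fibre $(\mathbb C^*)^{|J|-1}$. Pulling back along a local section of $\widehat P\to P$ gives (3). ∎

## 5. The topology of the resolution

The weights were chosen to make the following lemma true.

**Lemma 4.** *Every component $\Phi$ of $D_X$ has $h^{d-2,0}(\Phi)=0$.*

*Proof.* By Proposition 3(3), a nonzero holomorphic $(d-2)$-form on $\Phi$ gives a nonzero $G$-invariant holomorphic $(d-2)$-form on some $W_J$ with $J\ne\emptyset$. Decomposing under $G^+$, we may assume that it has character $\chi^j$.

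For $i\in J$ the element $t_i$ acts trivially on $W_J$, so $jw_i\equiv0\pmod N$. Thus $j$ is not a unit. Also $j\neq0$, because $W_J/G^+=D_J$ is a product of projective spaces and $d>2$. This finishes Case B.

In Case A, the character $\chi^j$ is nontrivial on every Fermat block, since each block has a weight equal to 1. Apply (Q2) to the corresponding factor of $W_J$. Within each Fermat block, $J$ must consist of exactly those $i$ with $jw_i\equiv0\pmod{10}$. The $k$-th block then contributes $n_k$ minus the number of these indices to the degree of the form.

* If $j$ is even, the $k$-th Fermat block contributes $n_k-1$. The elliptic block contributes 0, since its character is trivial. The degree is $d-1-r\le d-3$.
* If $j=5$, the first Fermat block contributes $n_1-2$ and the second at most $n_2-1$. The degree is again at most $d-3$.

Both cases contradict the degree being $d-2$. ∎

**Proposition 5.** *$X$ is a Calabi–Yau $d$-fold. The map $\rho^*$ embeds $V$ in $H^d(X,\mathbb Q)$, and*
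$$H^{d,0}(X)=V^{d,0},\qquad H^{d-1,1}(X)=V^{d-1,1}.$$
*In particular $h^{d-1,1}(X)=e$.*

*Proof.* Holomorphic forms on $X$ pull back to $G$-invariant holomorphic forms on $W$. Lemma 1 therefore gives $h^{p,0}(X)=0$ for $0<p<d$.

The variety $Y$ is a rational homology manifold. Poincaré duality gives a map $\rho_*:H^d(X,\mathbb Q)\to H^d(Y,\mathbb Q)$ with $\rho_*\rho^*=\mathrm{id}$, so $\rho^*$ is injective. For any class $x$, the difference $x-\rho^*\rho_*x$ vanishes on $X\setminus D_X$, where $\rho$ is an isomorphism. By (Q4),
$$H^d(X,\mathbb Q)=\rho^*H^d(Y,\mathbb Q)+\operatorname{im}\Big(\bigoplus_\Phi H^{d-2}(\Phi,\mathbb Q)(-1)\Big).$$
The second summand has no part of type $(d,0)$. By Lemma 4 it has no part of type $(d-1,1)$. The same holds for $H^d(P)$. This proves the cohomological statements.

By (Q5), it remains to show that $Y$ is simply connected. The universal cover of $W$ is $\widetilde W=\mathbb C^e\times\prod F^{n_k}$. Let $\widetilde G\subset\widetilde G^+$ be the groups of all lifts of elements of $G\subset G^+$. Then $Y=\widetilde W/\widetilde G$.

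The group $\widetilde G^+$ is generated by the $t_i$ of the Fermat blocks and by point reflections $z\mapsto c-z$ of the factors $\mathbb C$.

In Case B, $\widetilde G$ is generated by products of two point reflections in different factors. These have fixed points.

In Case A, the element $t_*$ is central of order 10 and $\chi(t_*)=\zeta$. Hence $\widetilde G^+=\widetilde G\times\langle t_*\rangle$. So $\widetilde G$ is generated by the elements $t_it_*^{-w_i}$ and $\sigma t_*^5$, where $\sigma$ is one of the point reflections. The first kind fixes the nonempty set $\{z_i=z_{i_*}=0\}$. The second fixes the points with $z_{i_*}=0$ lying over the fixed point of $\sigma$.

In both cases (Q5) gives $\pi_1(Y)=1$. ∎

## 6. Periods and fields of definition

Pull the family back to $\mathbb H^e$ by $\lambda_k=\lambda(\tau_k)$, and identify $E_{\lambda_k}$ with $\mathbb C/(\mathbb Z+\tau_k\mathbb Z)$. The spaces $V$ form a sub-local system of the middle cohomology. Since $\rho^*$ is injective, every rational linear functional on $V$ is integration over some $\gamma\in H_d(X,\mathbb Q)$.

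**Case A.** By Proposition 5, $H^{d,0}(X)$ is spanned by $\Omega=dz\otimes\omega$, and $H^{d-1,1}(X)$ by $\eta=d\bar z\otimes\omega$. By (2), the periods over a flat rational class $\gamma$ are

$$\int_\gamma\Omega=a+b\tau,\qquad\int_\gamma\eta=a+b\bar\tau,\qquad a,b\in K.\tag{3}$$

Every pair $(a,b)\in K^2$ occurs.

**Case B.** Here $\Omega=dz_1\otimes\dots\otimes dz_4$. A basis $\eta_1,\dots,\eta_4$ of $H^{3,1}(X)$ is obtained by replacing one $dz_k$ by $d\bar z_k$. The periods are

$$\int_\gamma\Omega=f(\tau_1,\dots,\tau_4),\qquad\int_\gamma\eta_k=f(\tau_1,\dots,\bar\tau_k,\dots,\tau_4),\tag{4}$$

where $f$ is a rational polynomial of degree at most one in each variable. Every such $f$ occurs.

In both cases, computing on $W$ gives

$$\Big|\int_X\Omega\wedge\overline\Omega\Big|=C\prod_k\operatorname{Im}\tau_k\tag{5}$$

for a constant $C>0$.

The period formulas also give $\partial\Omega/\partial\tau_k=(\Omega-\eta_k)/(\tau_k-\bar\tau_k)$, with $\eta_1=\eta$ in Case A. Modulo $\Omega$, this derivative is the contraction of $\Omega$ with the Kodaira–Spencer class of $\partial/\partial\tau_k$. The $\eta_k$ form a basis of $H^{d-1,1}(X)$, so the Kodaira–Spencer map is an isomorphism. **The family is therefore locally universal at every point.**

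**Lemma 6.** *If some $\tau_k$ is algebraic and not quadratic, then $X_{\lambda(\tau)}$ is not defined over $\overline{\mathbb Q}$.*

*Proof.* Put $\lambda=\lambda(\tau)$. By (Q1), $\lambda_k$ is transcendental. So the orbit of $\lambda$ under $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$ is uncountable.

Suppose $X_\lambda$ has a model over $\overline{\mathbb Q}$. The family is defined over $\mathbb Q$, so for every $\sigma$ in this group
$$X_{\sigma(\lambda)}\cong(X_\lambda)^\sigma\cong X_\lambda .$$
Thus uncountably many fibres are isomorphic to $X_\lambda$.

On the other hand, the ratios of the periods of $\Omega$ over rational cycles generate a countable subfield of $\mathbb C$. This field depends only on the isomorphism class of the fibre. By (3) and (4), the field of $X_{\lambda(\tau')}$ contains every $\tau'_k$. So only countably many fibres are isomorphic to $X_\lambda$, a contradiction. ∎

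## 7. Proof of Theorem A

**(1)** Fix a relatively ample line bundle on the family over $S$. Let $M$ be the connected component of the polarized moduli space that contains the fibres.

By local universality, $\mathbb H\to M$ is a local isomorphism onto orbifold charts. By (5), the Weil–Petersson metric pulls back to the metric with potential $-\log\operatorname{Im}\tau$. This is the hyperbolic metric, which is complete.

A local isometry from a complete Riemannian manifold to a connected Riemannian orbifold is a covering. Hence $\mathbb H\to M$ is surjective, and $M=\Gamma\backslash\mathbb H$ for a discrete group $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$.

The map factors through $S=\Gamma(2)\backslash\mathbb H$, so $\Gamma$ contains the image of $\Gamma(2)$. The index is finite because $\Gamma(2)$ has finite covolume. Thus $\Gamma$ lies in the commensurator $\mathrm{PGL}_2^+(\mathbb Q)$ of $\Gamma(2)$, and it is a congruence group.

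**(2)** By (3), the fibre at $\tau_0$ is an attractor for $\gamma$ exactly when
$$a+b\bar\tau_0=0\quad\text{and}\quad a+b\tau_0\ne0 .$$
These conditions force $b\neq0$ and $\bar\tau_0=-a/b\in K$. Since $K$ is stable under complex conjugation, $\tau_0\in K$. Conversely, for $\tau_0\in K\cap\mathbb H$, take $(a,b)=(-\bar\tau_0,1)$.

For any $\gamma$ satisfying the two conditions, (3) and (5) give
$$m_\gamma(\tau)=\frac{|b|^2}{C}\cdot\frac{|\tau-\bar\tau_0|^2}{\operatorname{Im}\tau}=\frac{|b|^2}{C}\left(4\operatorname{Im}\tau_0+\frac{|\tau-\tau_0|^2}{\operatorname{Im}\tau}\right).$$
So $\tau_0$ is the unique minimum of $m_\gamma$ on $\mathbb H$, and it is nondegenerate. The attractors are dense because $K$ is dense in $\mathbb C$.

**(3)** The only quadratic subfield of $K$ is $\mathbb Q(\sqrt5)$, which is real. Every $\tau_0\in K\cap\mathbb H$ therefore has degree four, and Lemma 6 applies. By (1) and (2), these points account for all attractors in $M$. ∎

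The curve $M$ is a connected Shimura variety. The variation $V=H^1(E)\otimes T$ is the standard one, twisted by a constant CM Hodge structure. The CM points of $M$ are dense, but none of them is an attractor.

## 8. Proof of Theorem B

We work in Case B. Equations of the form (4) are familiar from flux vacua on products of tori; see for example [DGKT].

Strictness matters here. The polynomial $\tau_1\tau_2\tau_3\tau_4+2$ has a continuum of attractors $(iy_1,\dots,iy_4)$ with $y_1y_2y_3y_4=2$. Most of these are transcendental simply by counting. To obtain a strict attractor, put

$$f=\tau_1\tau_2\tau_3\tau_4-\sum_{k<l}\tau_k\tau_l+2,\qquad\theta=i\,2^{1/4}.$$

Then $\bar\theta=-\theta$, $\theta^2=-\sqrt2$ and $\theta^4=2$. Let $f_n$ be the value of $f$ when $n$ variables equal $-\theta$ and the others equal $\theta$. Direct substitution gives
$$f_0=f_4=4+6\sqrt2,\qquad f_1=f_3=0,\qquad f_2=4-2\sqrt2 .$$
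By (4), the point $(\theta,\theta,\theta,\theta)$ is an attractor for a class $\gamma$ corresponding to $f$.

Introduce disc coordinates by $\tau_k=\theta(1+v_k)/(1-v_k)$. Then
$$(1-v_k)\,(1,\tau_k)=(1,\theta)-v_k(1,-\theta),\qquad\operatorname{Im}\tau_k=|\theta|\,\frac{1-|v_k|^2}{|1-v_k|^2}.$$
Put $\kappa=f_2/f_0$. By multilinearity, $m_\gamma$ is a positive constant times
$$\frac{\big|1+\kappa\sum_{k<l}v_kv_l+v_1v_2v_3v_4\big|^2}{\prod_k(1-|v_k|^2)}=1+\sum_k|v_k|^2+2\kappa\operatorname{Re}\sum_{k<l}v_kv_l+O(|v|^4).$$
We have $2\big|\sum_{k<l}v_kv_l\big|\le3\sum_k|v_k|^2$ and $0<\kappa<1/10$. The quadratic term is therefore positive definite, so the attractor is strict.

Now let $g=(g_1,\dots,g_4)\in\mathrm{GL}_2^+(\mathbb Q)^4$, where $g_k$ has bottom row $(c_k,d_k)$. Put
$$f^g(\tau)=f(g\tau)\prod_k(c_k\tau_k+d_k).$$
This is again a rational polynomial of degree at most one in each variable, so it corresponds to a class $\gamma'$. By (5),
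$$m_{\gamma'}(\tau)=m_\gamma(g\tau)\prod_k\det g_k .$$
Hence $g^{-1}(\theta,\theta,\theta,\theta)$ is a strict attractor for $\gamma'$.

These points are dense in $\mathbb H^4$. Each of their coordinates generates the quartic field $\mathbb Q(\theta)$. By Lemma 6, none of the corresponding fourfolds is defined over $\overline{\mathbb Q}$. ∎

## 9. Remarks

**Algebraic periods.** Moore also conjectured that the projectivized period vector of an attractor is algebraic [M, Conj. 8.2.1]. This holds for the attractors in Theorems A and B. It is exactly what forces the varieties to be transcendental.

**Dimension three.** The proof of Theorem A needs Galois conjugates of $\Omega$ in Hodge types other than $(d,0)$, $(d-1,1)$ and their complex conjugates. For $d=3$ there are no such types, so the method does not apply.
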